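# Sliding-Window Convex Hulls with Worst-Case Constant Updates and Output-Sensitive Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

We maintain the convex hull of a planar point set under insertions on the right and deletions at either end. Every update takes $O(1)$ time in the worst case. If the current hull has $h$ vertices, the standard hull queries take $O(\log h)$ time and reporting the hull takes $O(h)$ time. The structure is deterministic and uses linear space. Even for window-sliding updates, previous structures had either amortized update bounds or query bounds that depend on the total number of points. We also show that neither insertion on the left nor constant-time deletion of a whole prefix can be added.

## 1. Introduction

Let $S$ be a set of $n$ points with distinct $x$-coordinates, whose convex hull has $h$ vertices. The operation IR inserts a point to the right of all points of $S$, and DR deletes the rightmost point. IL and DL are their mirror images. The *window-sliding* updates are IR and DL.

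Wang [1] supports window-sliding updates in $O(1)$ amortized time, with $O(\log h)$ queries and $O(h)$ reporting. A single update in his structure can take linear time. Brewer, Brodal and Wang [2] support all four updates in $O(1)$ worst-case time, even on simple paths, but their queries take $O(\log n)$ time. They obtain output-sensitive bounds when all updates occur at one end, which excludes sliding windows. To our knowledge these are the best previous results.

| Source | Updates | Update time | Query | Report |
|---|---|---|---|---|
| [1] | IR, DL | $O(1)$ amortized | $O(\log h)$ | $O(h)$ |
| [2] | IR, DR | $O(1)$ worst case | $O(\log h)$ | $O(h)$ |
| [2] | IR, DR, DL, IL | $O(1)$ worst case | $O(\log n)$ | $O(h+\log n)$ |
| **This paper** | **IR, DR, DL** | **$O(1)$ worst case** | **$O(\log h)$** | **$O(h)$** |

**Theorem 1.** *There is a deterministic data structure of size $O(n)$ that maintains an initially empty set $S$ under IR, DR and DL in $O(1)$ worst-case time per update. At any moment it can return, in $O(\log h)$ worst-case time, balanced search trees storing exactly the upper and lower hulls of $S$.*

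All operations in the main theorem of [1] are searches or traversals of such trees. We therefore obtain the following worst-case bounds.

- Extreme-point, tangent, line-intersection and point-containment queries take $O(\log h)$ time. So do intersection and common-tangent queries against a searchable convex polygon with $O(h)$ vertices.
- Reporting the hull takes $O(h)$ time.
- Reporting the $k$ hull vertices between two vertical lines takes $O(k+\log h)$ time.

Thus Theorem 1 removes the amortization from Wang's theorem and adds an update operation, with no loss in any bound. It also contains the one-sided result of [2]. The next theorem limits further extensions.

**Theorem 2.** *Suppose the hull is reported by listing the insertion numbers of its vertices in clockwise order.*

*(a) If IR and IL take $O(1)$ worst-case time, reporting takes $\Omega(\log n)$ worst-case time even when $h\le5$.*

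*(b) Let $\mathrm{Jump}(k)$ delete the $k$ leftmost points. If IR and Jump take $O(1)$ worst-case time, the reporting time is not bounded by any function of $h$.*

Part (a) is essentially the lower bound of [2], and we include a short proof for completeness. Part (b) is new. By Theorems 1 and 2(a) and symmetry, a subset of the four updates admits constant worst-case update time together with $O(h)$ reporting **if and only if it does not contain both insertions**.

**Approach.** One deletion can expose many hull vertices, and the next insertion can hide all but one of them. So we must know in advance where the hull will enter the middle of the sequence, for each point that may soon become leftmost. We prepare this information at every time scale.

Doing so exactly at every scale would be too slow. Instead, for a group of future leftmost points, we keep a subchain that contains all their answers and is short relative to the group. How a long subchain breaks into such pieces depends only on that subchain and the points to its left. The decomposition can therefore be stored in a tree node and shared across scales and times. The main step of the analysis shows that the work due within any aligned period of $m$ updates is $O(m)$.

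We use hull merging [3], path copying [4], global rebuilding [5], and repeated squaring of a guess for $h$ [6]. Background merging at many scales appears in [2], following [7]. The combination of persistence, memoization and scheduling is in the spirit of [8]. The Ramsey argument for Theorem 2(b) is in the style of [9].

## 2. Preliminaries

The model is the real RAM with logarithmic-size integer registers and no conversion of reals to integers. In asymptotic bounds, logarithms are at least 1.

We treat upper hulls. A reflected copy of the structure handles the lower hull. We may assume that no three points are collinear. Indeed, symbolically replacing $(x,y)$ by $(x,y+\varepsilon x^2)$ removes collinearities and preserves the vertices of every upper hull.

Until Section 8 we solve a **bounded version** of the problem. At most $N$ updates occur, $S$ is nonempty after each of them, and we may use $O(N)$ space and initialization time.

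Points are kept in an array, and points removed by DL stay there. After update $t$, the array contains $p_1,\dots,p_{z_t}$ in left-to-right order, and $S=\{p_{a_t},\dots,p_{z_t}\}$. Each update changes one of $a_t,z_t$ by one, and $a_t$ never decreases. We identify index intervals such as $[i,j]$ and $(b,c]$ with the corresponding point sets.

Write $U(Y)$ for the upper hull of $Y$, as a chain directed from left to right. We use two elementary facts.

- **(F1)** Let $Y'\subseteq Y$. An edge of $U(Y)$ with both endpoints in $Y'$ is an edge of $U(Y')$. A prefix of $U(Y)$ with all its vertices in $Y'$ is a prefix of $U(Y')$.
- **(F2)** If $Y_1$ lies to the left of $Y_2$, then $U(Y_1\cup Y_2)$ consists of a prefix of $U(Y_1)$, one bridge edge, and a suffix of $U(Y_2)$.

Subchains are always contiguous. For a chain $P$, let $|P|$ be its number of edges. Its vertices have *ranks* $0,\dots,|P|$, and $P\langle\alpha,\beta\rangle$ is the subchain from rank $\alpha$ to rank $\beta$.

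A chain is stored in an AVL tree whose leaves are its edges. A one-vertex chain is stored as that vertex. Each node records its number of edges and its first and last edge, and we identify a node with its subchain.

With path copying, cutting out a subchain and concatenating chains take logarithmic time, create logarithmically many nodes, and preserve their arguments. The same holds for *merging*, which computes $U(Y_1\cup Y_2)$ in (F2). This is because the bridge of two separated hulls stored in balanced trees can be found in logarithmic time [3].

## 3. Excerpts of a hull

A *hull chain* is a subchain of $U[j,k]$ for some $j\le k$. For an edge $e=p_jp_k$ of a hull chain, define

$$d(e)=\max\{g<j:\ p_g\text{ lies above the line through }e\},$$

with $d(e)=0$ if there is no such point. **This value never changes while the endpoints of $e$ remain in the array**, because the points preceding them do not change.

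Fix an integer $H\ge2$. We call a prospective leftmost index $i\ge1$ a *start*. For a hull chain $P$, put

$$\rho_P(i)=\#\{e\in P:d(e)\ge i\},\qquad E_P(i)=P\big\langle \rho_P(i),\ \min(\rho_P(i)+H,|P|)\big\rangle .$$

The function $\rho_P$ is nonincreasing. We call $E_P(i)$ the *excerpt* of $P$ for $i$.

**Lemma 3.**

*(a) The values $d(e)$ are nonincreasing along any hull chain.*

*(b) Let $i\le b<c$ and $Z=U(b,c]$. Then $E_Z(i)$ is the subchain of $U[i,c]$ that begins at its first vertex of index greater than $b$ and continues for $H$ edges, or until $p_c$ if that comes first.*

*(c) In the setting of (b), let $P$ be a hull chain with vertices in $(b,c]$ that has $E_Z(i)$ as a subchain. Then $E_P(i)=E_Z(i)$.*

*Proof.* (a) Let $e=p_jp_k$ be followed by $e'$. To the left of $p_k$, the line of $e'$ lies above the line of $e$. Hence a point $p_g$ with $g<k$ that is above the line of $e'$ is also above the line of $e$. No point of $[j,k]$ is above $e$, so $g<j$. Thus $d(e')\le d(e)$.

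(b) An edge $e$ of $Z$ is an edge of $U[i,c]$ exactly when no point of $[i,b]$ lies above its line, that is, when $d(e)<i$. Now apply (F2).

(c) Let $p_k$ be the first vertex of $E_Z(i)$. If $P$ has an edge leaving $p_k$, it is the first edge of $E_Z(i)$, so its $d$-value is less than $i$.

Suppose $P$ has an edge $e$ entering $p_k$ with $d(e)<i$. Then $e$ is the last edge of $U[i,k]$, which by (F1) is a prefix of $U[i,c]$. Its left endpoint has index greater than $b$, contradicting (b).

By (a), the rank of $p_k$ in $P$ is therefore $\rho_P(i)$. Finally, $E_Z(i)$ either has $H$ edges or ends at $p_c$, where $P$ must also end. ∎

**Lemma 4.** *Let $i\le b<c\le z$ and $Z=U(b,c]$. Let $P\subseteq(b,c]$ contain the vertices of $E_Z(i)$, and put $Q=[i,b]\cup P\cup(c,z]$. Every prefix of $U[i,z]$ with at most $H+1$ vertices in $(b,c]$ is a prefix of $U(Q)$.*

*Proof.* By (F1), the part of this prefix with indices at most $c$ is a prefix of $U[i,c]$. By Lemma 3(b), its vertices in $(b,c]$ belong to $E_Z(i)$. So all vertices of the prefix lie in $Q$, and (F1) applies again. ∎

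Define the *range* of a hull chain $P$ as

$$I(P)=\{i:\ 0<\rho_P(i)\le |P|-H\}.$$

This is an interval. If it is nonempty, its maximum is the $d$-value of the first edge of $P$.

Let $v=P\langle\alpha,\beta\rangle$. By Lemma 3(a), $\rho_v(i)$ equals $\rho_P(i)-\alpha$ truncated to $[0,\beta-\alpha]$. Consequently,

$$I(v)=\{i:\ \alpha<\rho_P(i)\le\beta-H\},\qquad E_v(i)=E_P(i)\ \text{ for } i\in I(v). \tag{1}$$

## 4. Background jobs

After update $t$ we perform $C$ steps of background work, for a sufficiently large constant $C$. These steps form *slot* $t$.

For each *level* $\ell\ge1$ and each positive multiple $\tau\le N$ of $m=2^\ell$, there is a *job* $(\ell,\tau)$. It is released at the beginning of slot $\tau$. Its *period* consists of the $m$ slots $\tau,\dots,\tau+m-1$. Outputs of finished jobs are accessible through a table of size $O(N)$.

The scheduler keeps a stack. At each even time $\tau$ it pushes one entry, recording $a_\tau$ and $z_\tau$. This entry runs the jobs $(1,\tau),(2,\tau),\dots$ in order, as long as $2^\ell$ divides $\tau$, and is then popped. Background work always goes to the top entry. Each job has its own linked call stack, so suspending or resuming it costs $O(1)$.

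Every update therefore takes constant time. Section 7 proves that every job finishes within its period, and we assume this until then. The correctness of a job will use this assumption only for jobs whose periods end before its release.

### 4.1 Hulls of blocks

A *block* of length $s=2^r$ is an index interval $((k-1)s,ks]$. A table of size $O(N)$ holds trees for the hulls of blocks. Each tree is stamped with the insertion time of its block's last point. The tree is *valid* as long as that point remains in the array, which can be tested in constant time. Blocks of length 1 need no stored tree.

The first task of job $(\ell,\tau)$ is to examine the at most two blocks of length $m$ whose last index lies in $(z_\tau-4m,\ z_\tau-2m]$. If such a block has no valid tree, the job builds one by merging the trees of its two halves. These blocks cannot change during the job's period. A valid tree is never replaced.

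**Lemma 5.** *At the beginning of slot $t$, every block of length $s$ with last index $y\le z_t-4s$ has a valid tree.*

*Proof.* Use induction on $t$, and let $s=2^r\ge2$. Since $t\ge z_t\ge5s$, there is a positive multiple $\tau$ of $s$ with $t-2s<\tau\le t-s$. Throughout the time interval $[\tau,t]$, the right end is at least $z_t-2s\ge y+2s$. In particular, the block does not change.

If $y\le z_\tau-4s$, the block had a valid tree at time $\tau$. Otherwise job $(r,\tau)$ examined it and finished before slot $t$. The trees of both halves were available to that job by induction, because $y\le z_\tau-4(s/2)$. ∎

Consequently, job $(\ell,\tau)$ can compute the hull of any interval of $w=O(m)$ indices, all at most $z_\tau-4m$, in $\operatorname{polylog} w$ time. It splits the interval into $O(\log w)$ blocks of length at most $m$ and merges their trees. We call the result an *interval hull*.

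### 4.2 Middles and parents

For a job $X=(\ell,\tau)$, put

$$a=a_\tau,\qquad b=a_\tau+4m,\qquad c=z_\tau-4m.$$

Its *starts* are $[a,b]$ and its *middle* is $(b,c]$. If $c\le b$, the job is *void* and has no further task.

A nonvoid job has $\tau>8m$. Its *parent* is the job $(\ell+1,\tau')$, where $\tau'$ is the multiple of $2m$ in $\{\tau-2m,\tau-3m\}$. The parent's period ends before slot $\tau$. Using primes for the parent's parameters, we have

$$a'\le a,\qquad m\le b'-b\le4m,\qquad m\le c-c'\le7m. \tag{2}$$

If the parent is nonvoid, the middle of $X$ has three *parts*: the *old part* $(b',c']$ and the two *new parts* $(b,b']$ and $(c',c]$. If the parent is void, the middle has at most $11m$ points and is regarded as one new part. The job computes and stores the interval hulls of its new parts.

Points of index at most $c$ do not change between times $\tau$ and $\tau+4m$. Applying this also to the parent shows that all chains used by $X$ remain valid throughout its period.

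## 5. Directories

Let $\mathcal H=\{2^{2^k}:k\ge0\}$, and fix $H\in\mathcal H$.

An *$H$-directory* on an interval of starts is a partition of that interval into nonempty intervals $R$. Each $R$ is labelled with a hull chain $P$, called its *piece*, such that

$$|P|\le\max(|R|,\,2H). \tag{3}$$

The directory *serves* a function $i\mapsto E(i)$ if the piece assigned to each $i$ has $E(i)$ as a subchain.

Call a chain *small* if it has at most $2H$ edges, and *large* otherwise. By (3), **the total size of the large pieces is at most the number of starts.**

The entries $(R,P)$ are kept in a persistent balanced tree. Lookup, splitting and concatenation take time logarithmic in the number of starts.

### 5.1 The memoized procedure

Every chain node $v$ created by a job has an initially empty *memo cell* for each $H\in\mathcal H$ with $H<|v|$. Initializing these cells costs $O(\log\log|v|)$, which is absorbed by all polylogarithmic bounds on background work. Nodes created by queries have no memo cells.

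The procedure $\mathrm{Dir}(v,R)$ is always called with $R=I(v)$, and with $R$ contained in the starts of the running job. It returns an $H$-directory on $R$ that serves $E_v$.

1. If $R$ is empty, return the empty directory.
2. If $|v|\le\max(|R|,2H)$, return the single entry $(R,v)$.
3. If the memo cell of $(v,H)$ is nonempty, return its contents.
4. Otherwise, *evaluate* $(v,H)$. Let $v_1,v_2$ be the left and right children of $v$, and let $\lambda=|v_1|$. Partition $R$ into
   $$R_1=\{i:\rho_v(i)\le\lambda-H\},\quad R_0=\{i:\lambda-H<\rho_v(i)\le\lambda\},\quad R_2=\{i:\rho_v(i)>\lambda\}.$$
   Call $\mathrm{Dir}(v_1,R_1)$ **and then** $\mathrm{Dir}(v_2,R_2)$. If $R_0$ is nonempty, give it the small piece
   $$v\langle\max(0,\lambda-H),\ \min(|v|,\lambda+H)\rangle .$$
   Concatenate the results, write the directory into the memo cell, and return it.

By (1), $R_1=I(v_1)$ and $R_2=I(v_2)$, and on these intervals the children's excerpts agree with $E_v$. The piece for $R_0$ contains all excerpts for $R_0$. So the procedure is correct by induction.

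Since $d$-values do not change, a stored directory is correct for every later caller. Every returned piece is small or is a node in the subtree of $v$.

**Lemma 6.** *An evaluation of $(v,H)$ takes $\operatorname{polylog}|v|$ time, excluding nested evaluations.*

*Proof.* In step 4 we have $|R|<|v|$. Also, $\max R$ is the $d$-value of the first edge of $v$. It is therefore smaller than every vertex index of $v$, and it is at least $d(e)$ for every edge $e$ of $v$.

For $i\in R$, it follows that $d(e)\ge i$ exactly when some point of $[i,\max R]$ is above the line of $e$. An interval hull and an extreme-point search decide this in $\operatorname{polylog}|v|$ time.

By Lemma 3(a), binary search over the edges then gives $\rho_v(i)$. Binary search over $R$ gives the partition. The remaining tree operations involve $O(|v|)$ edges or entries. ∎

### 5.2 Building the directory of a job

Let $X=(\ell,\tau)$ be nonvoid, let $Z=U(b,c]$, and write $E(i)=E_Z(i)$. For every $H\in\mathcal H$ with $H\le m$, the job builds an $H$-directory on $[a,b]$ that serves $E$ and has all its pieces in the middle. By (3), every such piece has $O(m)$ edges.

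**Computing one excerpt.** The job can compute $E(i)$ for any $i\in[a,b]$ in $\operatorname{polylog} m$ time.

If the parent is void, it reads $E(i)$ off the interval hull $U[i,c]$, using Lemma 3(b).

Otherwise, $i$ is a start of the parent by (2). The job looks up the parent's piece $P$ for $i$ and merges $U[i,b']$, $P$ and $U(c',c]$. The prefix of $U[i,c]$ that ends with $E(i)$ has at most $H+1$ vertices in $(b',c']$. By Lemma 4 it is a prefix of the merged chain, so $E(i)$ can be read off that chain.

**Covering an interval.** Let $R\subseteq[a,b]$ be a nonempty interval. Let $P$ be a hull chain in the middle, with $O(m)$ edges, that contains $E(i)$ for all $i\in R$. The following procedure $\mathrm{Cover}(P,R)$ builds a directory on $R$ that serves $E$.

By Lemma 3(c), $E_P=E$ on $R$. For $i\in R$, we can thus compute $\rho_P(i)$ as the rank in $P$ of the first vertex of $E(i)$. Set

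$$\alpha=\rho_P(\max R),\qquad \beta=\min(\rho_P(\min R)+H-1,\ |P|),\qquad v=P\langle\alpha,\beta\rangle .$$

By (1), every $i\in I(v)$ satisfies $\rho_P(\max R)<\rho_P(i)<\rho_P(\min R)$. Hence $I(v)\subseteq R$. Find $I(v)$ by binary search and call $\mathrm{Dir}(v,I(v))$.

The other starts in $R$ form at most two intervals.

- On one, $\rho_P(i)=\alpha$, so all excerpts are equal.
- On the other, $\rho_P(i)>\max(\alpha,\beta-H)$. By the choice of $\beta$, either all these excerpts equal $E(\min R)$, or all of them end at the last vertex of $P$.

In each of these intervals, the excerpt of the largest start contains all the others. We use it as a small piece.

**Assembling the directory.** Classify each start $i\in[a,b]$ by the parts of the middle containing the first and the last vertex of $E(i)$. Both vertices move weakly leftward as $i$ increases. There are thus at most five classes, each an interval, and binary search finds them. Treat each class $R$ as follows.

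*Case 1: the two vertices lie in different parts.* All excerpts of the class contain the edge of $Z$ that leaves the first of these parts. Their union is therefore a small subchain of $Z$, equal to $E(\max R)\cup E(\min R)$. Use it as the piece for $R$.

*Case 2: both vertices lie in a new part $J$.* By (F1), each $E(i)$ is a subchain of $U(J)$. Call $\mathrm{Cover}(U(J),R)$.

*Case 3: both vertices lie in the old part.* Then $E(i)$ has exactly $H$ edges, since it does not reach $p_c$. The prefix of $U[i,c]$ ending with $E(i)$ is a prefix of $U[i,c']$ by (F1). Its vertices before $E(i)$ have index at most $b<b'$. By Lemma 3(b), $E(i)$ is therefore also the parent's excerpt for $i$.

Restrict the parent's directory to $R$. At most two entries have their intervals shortened, and only these can violate (3). Replace each such entry $(R',P)$ by $\mathrm{Cover}(P,R')$.

Finally, concatenate the directories of the classes. For each $H$, the job makes at most four top-level calls to Dir.

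### 5.3 Shortcuts

A nonvoid job whose level $\ell$ is a power of two has one more task. It follows parent pointers until it reaches a void job or level $2\ell$.

If it reaches a nonvoid job at level $2\ell$, with middle $(b^*,c^*]$, it stores the *shortcuts* $U(b,b^*]$ and $U(c^*,c]$. Otherwise it stores its whole middle hull $U(b,c]$.

In both cases these hulls are obtained by merging the stored hulls of $O(\ell)$ new parts. By (2), they involve $O(m^2)$ points.

This completes the description of a job. **Apart from evaluations in Dir, a job takes $\operatorname{polylog} m$ time.**

## 6. Queries

Consider a query after update $t$. Let $X_1$ be the level-1 job released at time $t-2$ or $t-3$. If it does not exist or is void, then $|S|=O(1)$ and we compute the hull directly.

Otherwise, let $X_\ell$ denote its ancestor at level $\ell$, with release time $\tau_\ell$ and middle $(b_\ell,c_\ell]$. All these jobs have finished. Since $\tau_\ell-\tau_{\ell+1}\le3\cdot2^\ell$, induction gives $t-\tau_\ell\le3\cdot2^\ell$. Hence $a_t$ is a start of $X_\ell$, we have $z_t>c_\ell$, and the output of $X_\ell$ is still valid.

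The query runs in rounds $\ell=1,2,4,\dots$, with $H=2^\ell$. Round $\ell$ begins with the chains

$$A=U[a_t,b_\ell],\qquad B=U(c_\ell,z_t],$$

each of size $O(H)$. For $\ell=1$ they are computed directly.

1. Look up the piece $P$ for $a_t$ in the $H$-directory of $X_\ell$. Merge $A$, $P$ and $B$ into a chain $G$. If $|G|\le H$, return $G$.
2. Otherwise, if $X_\ell$ stores its whole middle hull, merge that hull with $A$ and $B$ and return the result.
3. Otherwise, merge $A$ and $B$ with the respective shortcuts and go to round $2\ell$.

Suppose $|U(S)|\le H$. By Lemma 4, $U(S)$ is a prefix of $G$. Both chains end at $p_{z_t}$, so $G=U(S)$.

Suppose instead $|U(S)|>H$. Then the first $H$ edges of $U(S)$ form a prefix of $G$ that does not reach $p_{z_t}$, so $|G|>H$.

The returned chain is therefore always $U(S)$. Round $\ell$ costs $O(\ell)$, and a round $\ell>1$ is reached only if $h>2^{\ell/2}$. The costs form a geometric series with sum $O(\log h)$.

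Queries create their nodes in reusable scratch space and do not alter the data structure.

## 7. Every job meets its deadline

Suppose some job is unfinished at the end of its period. Choose such a job $X^*$ whose period ends first, and consider the execution only up to that moment. In this execution every job has its inputs available and runs only within its period. The constants in the next two lemmas do not depend on $C$.

Memoization does not quite ensure that each pair $(v,H)$ is evaluated once, because a job can be suspended during an evaluation. An evaluation begins when its memo cell is read as empty and ends when it writes that cell. Call it *spoiled* if another evaluation of the same pair begins in between.

Every evaluation of a pair, except the last to begin, is spoiled. So each pair has at most one unspoiled evaluation.

**Lemma 7.** *A job $X$ with period length $m=2^\ell$ spends $\sqrt m\,\operatorname{polylog} m$ time on spoiled evaluations.*

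*Proof.* Each evaluation by $X$ costs $\operatorname{polylog} m$ by Lemma 6, so it suffices to count the spoiled ones.

Suppose a job $Y$ spoils an evaluation of $X$. By the stack discipline, $Y$ was released after $X$ started and within the period of $X$, so it has a lower level. Moreover, $X$ does not run from the release of $Y$ until $Y$ finishes. The spoiled evaluation is thus one of the $O(\ell)$ evaluations on the call stack of $X$ when $Y$ is released.

Only $O(\sqrt m)$ lower-level jobs with period length greater than $\sqrt m$ are released in the period of $X$. Together they spoil $O(\ell\sqrt m)$ evaluations of $X$.

Now consider spoiling jobs with period length at most $\sqrt m$. Fix one top-level call of $X$ to Dir. Among these jobs, take one released earliest that spoils an evaluation within this call. Let $\sigma$ be its release time and $v_0$ the node concerned. Since $I(v_0)$ lies in that job's starts,

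$$\max I(v_0)\le a_\sigma+4\sqrt m .$$

Let $v$ be any node whose evaluation within this call is spoiled by such a job, released at time $\sigma'\ge\sigma$. The left end never decreases, so $\min I(v)\ge a_{\sigma'}\ge a_\sigma$.

The evaluation of $v$ is in progress at time $\sigma'$, and that of $v_0$ is in progress at time $\sigma$. Hence either the two calls are equal or nested, or the call for $v$ comes after the call for $v_0$. Nested calls have nested nonempty ranges, and Dir processes larger starts first. In either case $\min I(v)\le\max I(v_0)$. Therefore

$$\min I(v)\in[a_\sigma,\ a_\sigma+4\sqrt m].$$

Evaluations at the same recursion depth have disjoint ranges, and there are $O(\ell)$ depths. So there are $O(\ell\sqrt m)$ such nodes $v$. Finally, $X$ makes $O(\ell)$ top-level calls. ∎

Write $X^*=(\ell,\tau)$ and $m=2^\ell$. Let $\mathcal F$ be the set of jobs whose periods are contained in that of $X^*$.

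**Lemma 8.** *The jobs in $\mathcal F$ perform $O(m)$ work in total.*

*Proof.* There are $m/2^r$ such jobs at each level $r\le\ell$. By Lemma 7, all their work other than unspoiled evaluations costs

$$\sum_{r\le\ell}\frac m{2^r}\,2^{r/2}\,r^{O(1)}=O(m).$$

To bound the unspoiled evaluations, we identify all nodes that can be evaluated.

Let $\mathcal A$ consist of the nonvoid jobs in $\mathcal F$ and their nonvoid ancestors of level at most $\ell+1$. A level-$r$ job is released at most $3\cdot2^r$ slots after its parent. Hence all jobs in $\mathcal A$ are released during $T=(\tau-6m,\tau+m)$, and there are $O(m/2^r)$ of them at level $r$.

By (2), the new parts of the jobs in $\mathcal A$ lie in a set $W$ consisting of two index intervals of length $O(m)$, one around $a_\tau$ and one around $z_\tau$. Consider three collections of nodes.

1. All nodes of block trees that are valid at some time in $T$ and whose blocks lie in $W$ and have length at most $m$.
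2. All nodes created by jobs of $\mathcal A$ of level at most $\ell$ when they build the hulls of their new parts or cut out the chain $v$ in Cover.
3. For each $H$, all nodes of the large pieces in the $H$-directories of the $O(1)$ jobs of $\mathcal A$ at level $\ell+1$.

Fix $H$. We claim that, for every job of $\mathcal A$ of level at most $\ell$, every large node in an argument of Dir or in a piece of its $H$-directory belongs to these collections.

The proof is by downward induction on the level. The argument of Cover is either the hull of a new part, made of nodes from collections 1 and 2, or a piece of the parent. Cutting it adds only nodes of collection 2. Dir visits only nodes of its argument and returns only such nodes or small pieces, even when it reads a memo cell. Every other piece is small or inherited from the parent. This proves the claim.

Only large nodes are evaluated, and each pair $(v,H)$ has at most one unspoiled evaluation. It remains to sum the cost $\operatorname{polylog}|v|$ from Lemma 6. In collections 1 and 2 we charge a node for all its $O(\log\log|v|)$ values of $H$, which is still $\operatorname{polylog}|v|$.

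*Collection 1.* There are $O(m/2^r)$ relevant trees for blocks of length $2^r$. Indeed, at most one tree per block is valid at the beginning of $T$, and each of the $O(m/2^r)$ level-$r$ jobs running during $T$ builds at most two more.

While a tree is valid, so are the two trees from which it was built. Each tree adds $O(r)$ nodes, of size less than $2^r$, to those two trees. The total charge is $\sum_r(m/2^r)\,r^{O(1)}=O(m)$.

*Collection 2.* A level-$r$ job contributes $r^{O(1)}$ nodes, each of size $O(2^r)$. The same sum gives $O(m)$.

*Collection 3.* For fixed $H$, the large pieces have total size $O(m)$, by (3). In an AVL tree, nodes of size in $[2^g,2^{g+1})$ have height $O(g)$, and nodes of equal height have disjoint leaf sets. These pieces therefore contain $O(gm/2^g)$ nodes of size in this range.

Only nodes of size greater than $2H$ are evaluated, so the charge for $H$ is at most

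$$\sum_{g\ge\log_2H}\frac m{2^g}\,g^{O(1)}=O\!\left(\frac{m\operatorname{polylog} H}{H}\right).$$

The sum over $H\in\mathcal H$ is $O(m)$. ∎

While $X^*$ is unfinished, all background work in its period goes to its own scheduler entry or to later entries. All jobs so executed belong to $\mathcal F$. They therefore receive $Cm$ steps, contradicting Lemma 8 when $C$ is sufficiently large.

Hence every job meets its deadline. The total work over $N$ updates is $O(N)$, so the space is $O(N)$ even if no background memory is ever freed. This proves the bounded version of Theorem 1.

## 8. Removing the bound $N$

We use global rebuilding [5]. Divide the updates into phases. A phase that starts with $n<16$ points consists of one update and is handled by brute force, including the construction of any instance needed next.

A phase that starts with $n\ge16$ points consists of $\lfloor n/4\rfloor$ updates, so $S$ stays nonempty. One bounded instance serves the phase. Meanwhile we log its updates and prepare a second instance with $N=2n$.

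In the first half of the phase, we copy the $n$ initial points, initialize the new instance, and insert the points into it. Copying proceeds from right to left, ahead of any DR operations. In the second half, we replay the log at a sufficient constant rate to catch up. This adds $O(1)$ work per update.

The new instance serves the next phase. It receives at most $n+n/4+5n/16<2n$ updates altogether.

Only two instances exist at a time, each of size linear in the current number of points. They can occupy the even and odd memory cells, so discarding one takes constant time. This completes the proof of Theorem 1. ∎

## 9. Proof of Theorem 2

In our model, the integer registers and pointers are determined by the operation names, their integer arguments, and the outcomes of comparisons between reals. The reported insertion numbers are determined by the same data.

**(a)** Insert the points $(j,-j^2)$ for $j=1,\dots,n$. Choose $k\in\{1,\dots,n\}$. The line $y=-2kx+k^2-\tfrac12$ passes below the $k$-th point and above all the others. Insert its points at $x=0$ and $x=n+1$.

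The upper hull now consists of the two new points and the $k$-th point, and $h\le5$. Each $k$ gives a different output. The last two insertions and the report must therefore make at least $\log_2n$ comparisons for some $k$.

**(b)** Suppose that IR, Jump, and reporting a hull with at most six vertices each make at most $\kappa$ comparisons, for an integer constant $\kappa$. Let $L=2^{3\kappa}$, and let $n$ be sufficiently large.

First insert the points

$$u_k=(k-n-2,\ n+1-k),\qquad k=1,\dots,n.$$

They lie on a line of slope $-1$. The slope $s_k$ from $u_k$ to the origin lies in $(-1,0)$ and increases strictly with $k$.

For a set $K=\{k_1>\dots>k_L\}\subseteq\{1,\dots,n\}$, next insert a concave chain $w_0,\dots,w_L$. It starts at the origin, and its edges have slopes $s_{k_1},\dots,s_{k_L}$ and horizontal length $\delta$.

Choose $\delta<1/L$ sufficiently small. Then, for every $K$ and every $i\notin K$, the upper tangent from $u_i$ to this chain has slope greater than $-1$ and touches only $w_j$, where

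$$j=\#\{k\in K:k>i\}.$$

Colour $K$ by the comparison outcomes during these $L+1$ insertions. There are at most $2^{\kappa(L+1)}$ colours, independently of $n$. By Ramsey's theorem, there is a set $M$ of $2L+1$ indices all of whose $L$-subsets have the same colour. Let $i$ be the median of $M$. For each $j=0,\dots,L$, choose an $L$-subset $K_j\subseteq M\setminus\{i\}$ with exactly $j$ elements greater than $i$.

In the instance for $K_j$, perform $\mathrm{Jump}(i-1)$. Then insert a point $q$ at $x=1$, just below the line $u_iw_j$, and report the hull. The upper hull is $u_i,w_j,q$. The only other possible hull vertices are $u_n,w_0,w_L$, so $h\le6$.

These $L+1$ instances have the same operation names and integer arguments, and the same comparison outcomes before the Jump. The last three operations can produce at most $2^{3\kappa}=L$ different outputs. But the $L+1$ correct outputs are all different, a contradiction. ∎

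## References

1. H. Wang. Dynamic convex hulls under window-sliding updates. *Computing in Geometry and Topology* 4(1), 2025. Preliminary version in WADS 2023. arXiv:2305.08055.
2. B. Brewer, G. S. Brodal and H. Wang. Dynamic convex hulls for simple paths. *SoCG 2024*, LIPIcs 293, Article 24. arXiv:2403.05697.
3. M. H. Overmars and J. van Leeuwen. Maintenance of configurations in the plane. *Journal of Computer and System Sciences* 23, 1981.
4. J. R. Driscoll, N. Sarnak, D. D. Sleator and R. E. Tarjan. Making data structures persistent. *Journal of Computer and System Sciences* 38, 1989.
5. M. H. Overmars. *The Design of Dynamic Data Structures*. LNCS 156, Springer, 1983.
6. T. M. Chan. Optimal output-sensitive convex hull algorithms in two and three dimensions. *Discrete & Computational Geometry* 16, 1996.
7. H. Kaplan and R. E. Tarjan. Persistent lists with catenation via recursive slow-down. *STOC 1995*.
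8. C. Okasaki. *Purely Functional Data Structures*. Cambridge University Press, 1998.
9. A. C.-C. Yao. Should tables be sorted? *Journal of the ACM* 28, 1981.
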